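\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\es}{\varnothing}
\DeclareMathOperator{\Piv}{Piv}
\title[Entropy rates and continuum singularity]{Entropy rates and continuum singularity of spectral and pivotal sets in planar percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
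\begin{abstract}
For percolation crossings of rectangles of bounded aspect ratio, the entropies of the spectral sample and the pivotal set are known to be comparable to the total influence $I(f)$. We determine their first-order asymptotics and remove the geometric hypothesis. For critical square-lattice bond and triangular-lattice site percolation, each entropy equals $hI(f)+O((1+I(f))^{1-c})$ uniformly over all lattice quads, where $h>0$ depends only on the lattice and on the set considered. This follows from an equipartition theorem: a typical realization with $n$ points has probability $2^{-(h+o(1))n}$. The theorem holds with the same $h$ for inhomogeneous near-critical triangular percolation, and it has a critical counterpart at coarser spatial resolutions. We also prove, on both lattices, that the scaling limits of the two sets are mutually singular. The proofs use a boundary estimate valid in every quad, a four-arm ratio limit theorem, a low-rank approximation across thin collars, and a parity cancellation.
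\end{abstract}
\maketitle

\section{Introduction}

A percolation crossing function $f$ determines two random sets of bits, its Fourier spectral sample $\cS$ and its pivotal set $\cP$. At criticality both have expected size $I(f)$, the total influence. Shmalo \cite[Theorem~1.1]{Sh} proved that, in rectangles of bounded aspect ratio, both entropies lie between two constant multiples of $I(f)$. We show that each entropy is asymptotic to one fixed multiple of $I(f)$, with a power saving in the error and without any hypothesis on the shape of the quad. This sharpens the answer to \cite[Section~11, Question~1]{GPS}, a case of the entropy--influence conjecture of Friedgut and Kalai \cite{FK}.

Shmalo also separated the two discrete laws on the triangular lattice by a microscopic test \cite[Theorem~1.3]{Sh}. We separate them at macroscopic resolution, on both lattices. This answers the continuum form of \cite[Section~11, Question~5]{GPS}, which is left open in \cite{Sh}.

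\subsection{Entropy per point}

We consider critical square-lattice bond and triangular-lattice site percolation in the tile representation of \cite[Section~2.1]{GPS}. The random tiles, or \emph{bits}, are white ($+1$) or black ($-1$). The bond model also has deterministic white and black tiles. After a linear change of coordinates, the bits of either model are centered at the points of $\mathbb Z^2$.

A \emph{quad} $Q$ is a polygonal Jordan domain with four marked boundary points, in general position with respect to the tiling, whose intersection with each random tile is connected or empty. Rectangles and simply connected lattice domains are quads, after a perturbation that preserves the crossing event. The marked points cut $\partial Q$ into left, top, right and bottom sides. Put $f=1$ if a white path in $Q$ joins left to right, and $f=-1$ otherwise.

The spectral sample has law $\Prob(\cS=S)=\widehat f(S)^2$, with coefficients taken in the orthonormal product basis. The set $\cP$ consists of the bits whose reversal changes $f$, and $I(f)=\E|\cP|$. Throughout, $A=A_f$ denotes either $\cS$ or $\cP$. For a discrete random variable $X$ with mass function $p$, let $\imath(X)=-\log p(X)$, so that $H(X)=\E\,\imath(X)$. Logarithms are to base two.

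As in \cite{Sh}, the \emph{near-critical regime} consists of triangular-site product measures with parameters $p_x\in[p_*,1-p_*]$, where $p_*\in[p_0,1/2]$, together with quads of diameter at most $2L_*$. Here $L_*=L_\varepsilon(p_*)$ is the characteristic length of \cite[Section~3.1]{Nolin}, and $p_0,\varepsilon\in(0,1/2)$ are fixed.

\begin{theorem}[Entropy rate]\label{thm:main}
For each lattice there are constants $h_{\cS},h_{\cP},c,C\in(0,\infty)$ such that, at criticality and for every quad,
\begin{equation}\label{eq:main}
 \E\bigl|\imath(A)-h_A|A|\bigr|\le C(1+I(f))^{1-c},\qquad
 \bigl|H(A)-h_AI(f)\bigr|\le C(1+I(f))^{1-c}.
\end{equation}
Both bounds hold in the near-critical regime with the same $h_A$, and with $c,C$ depending on $p_0,\varepsilon$.
\end{theorem}

Thus $H(A)/I(f)\to h_A$ along every sequence of quads with $I(f)\to\infty$. The term $1$ cannot be dropped: a thin corridor computes the conjunction of $n$ bits, for which $H(\cP)\ge nI(f)/2$. For growing squares, \eqref{eq:main} and the lower-tail bound of \cite[Theorem~1.1]{GPS} identify the size of a typical Fourier coefficient:
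\[
 |\widehat f(\cS)|^{2/|\cS|}\longrightarrow2^{-h_{\cS}}\qquad\text{in probability.}
\]

For $z\in\mathbb Z^2$ and $t\ge1$, let $\Lambda_t(z)=z+\mathbb Z^2\cap(-t/2,t/2)^2$ and $\Lambda_t=\Lambda_t(0)$. For odd $t$, the boxes $\Lambda_t(z)$, $z\in t\mathbb Z^2$, form a partition $\cG_t$ that refines $\cG_{3t}$. Let $Z_t(A)$ be the set of boxes of $\cG_t$ that meet $A$.

\begin{theorem}[Entropy rate at each resolution]\label{thm:scales}
For each lattice there are $c,C>0$ and numbers $h_A(s)\in[c,C]$ such that, at criticality, for every odd $s$ and every quad,
\[
 \E\bigl|\imath(Z_s(A))-h_A(s)|Z_s(A)|\bigr|\le C\bigl(1+\E|Z_s(A)|\bigr)^{1-c}.
\]
\end{theorem}

\subsection{Singularity in the continuum}

Let $\cS_R$ and $\cP_R$ be the two sets for the critical crossing of a Euclidean square of side $R$.

\begin{theorem}[Continuum singularity]\label{thm:singular}
On both lattices,
\[
 \lim_{\delta\downarrow0}\ \liminf_{R\to\infty}\ \min_{s\le\delta R,\ s\text{ odd}}
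 \TV\bigl(Z_s(\cS_R),Z_s(\cP_R)\bigr)=1.
\]
If $R^{-1}\cS_R$ and $R^{-1}\cP_R$ converge in law for the Hausdorff metric along a sequence $R\to\infty$, then the limit laws are mutually singular.
\end{theorem}

\subsection{The method and earlier work}

We divide the quad into windows and show that the occupied windows equidistribute according to a law that does not depend on the quad. The input is a ratio limit theorem of the kind introduced by Kesten \cite{K86} and developed for four arms in \cite{GPS2,DGLZ}. We include a proof, since we need it for arbitrary frozen exteriors on both lattices. Window locations are recorded by the tree code of \cite[Lemma~2.1]{Sh}, an approach credited there to Pete.

Equidistribution gives an upper bound on entropy. For the matching lower bound, the whole set outside a window must carry little information about its contents. For the spectral sample this involves conditioning on an exact exterior support, a difficulty pointed out in \cite[Section~1.6]{GPS}. We freeze a thin collar, which hardly changes $f$, as in the gluing theorem of Schramm and Smirnov \cite{SS}. The frozen function has low rank as a matrix indexed by inside and outside configurations. Rank then bounds mutual information, as Schmidt rank does for a bipartite quantum state.

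In a rough quad the boundary could conceivably dominate the influence \cite[Section~1.2]{GPS}. An exploration argument shows that each scale contributes only a bounded amount of boundary entropy. For singularity, equidistribution reduces the problem to distinguishing two local laws. The different costs of an isolated spectral and an isolated pivotal cluster appear in \cite[Remark~4.6]{GPS}. We compare one cluster with two instead, which requires no critical exponents.

Sections~\ref{sec:inputs} and~\ref{sec:boundary} contain the percolation estimates. Section~\ref{sec:local} constructs the local laws, and Section~\ref{sec:collar} proves the information bound. Theorems~\ref{thm:main} and~\ref{thm:scales} are proved in Section~\ref{sec:rate}, and Theorem~\ref{thm:singular} in Section~\ref{sec:singular}. Section~\ref{sec:scope} lists what remains open.

\section{Percolation inputs and tree codes}\label{sec:inputs}

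We identify a box with the union of its hexagons or, in the bond model, of the unit squares centered at its bits. We write $B\subset Q$ if it lies in the interior of $Q$, and $\Lambda_t(B)$ for the concentric box of side $t$. An \emph{annulus} is the region between two concentric boxes. A \emph{crossing cluster} is a white component of an annulus that meets both of its boundaries. Having at least two crossing clusters is the alternating four-arm event.

Let $\alpha(t)$ be the critical four-arm probability of $\Lambda_t\setminus\Lambda_1$, with $\alpha(t)=1$ for $t<3$. Put $\alpha(t,u)=\alpha(u)/\alpha(t)$ and $m(t)=t^2\alpha(t)$. We use RSW and the following standard facts, for some $\eta\in(0,1)$. In $\Lambda_u\setminus\Lambda_t$, one arm has probability at most $C(t/u)^\eta$, and
\begin{gather}
 \Prob(\text{four arms})\asymp\alpha(t,u),\qquad
 \Prob(\text{at least three crossing clusters})\le C(t/u)^\eta\alpha(t,u),\label{eq:arms}\\
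 c(u/t)^\eta\le m(u)/m(t)\le C(u/t)^{1-\eta}.\label{eq:growth}
\end{gather}
See \cite[Section~2.2]{GPS} and Garban's Appendix~B in \cite{SS}; the second bound in \eqref{eq:arms} follows from Reimer's inequality. In the near-critical regime these facts hold up to any fixed multiple of $L_*$, and
\begin{equation}\label{eq:kesten}
 |p_x-1/2|\le C/m(L_*);
\end{equation}
see \cite{K87} and \cite[Theorem~27, Proposition~34]{Nolin}. We also recall that $\Prob(x\in\cS)=4p_x(1-p_x)\Prob(x\in\cP)$.

The \emph{restriction} of $f$ to a set $U$ of bits is the random function obtained by sampling and freezing the bits outside $U$. Let $\Piv(U)$ be the event that it is nonconstant. We repeatedly use the following principle:
\begin{equation}\label{eq:restriction}
 A_f\cap U\text{ has the law of }A_g,\text{ where $g$ is the restriction of $f$ to $U$.}
\end{equation}
This is immediate for $\cP$. For $\cS$ it is Parseval's identity in the frozen bits \cite[Section~2.3]{GPS}.

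\begin{lemma}[Information across an annulus]\label{lem:annulus}
Fix the bits of an annulus whose outer box lies in $Q$, and suppose that it has $n$ crossing clusters. Let $\pi$ be the partition of these clusters by white connections in the annulus and its inside. Let $\pi'$ be the partition of these clusters and the left and right sides by white connections in the annulus and its outside. Then $f$ is a function of $(\pi,\pi')$. In particular, $f$ ignores the inside if $n\le1$, and sees it through a single bit if $n=2$.
\end{lemma}
\begin{proof}
A white path can pass between the inside and the outside only within a crossing cluster. Hence $f=1$ exactly when the join of $\pi$ and $\pi'$ connects the two sides.
\end{proof}

The next lemma is a standard form of separation of interfaces; compare \cite[Appendix]{SSt} and \cite{GPS2}.

\begin{lemma}[Separation and gluing]\label{lem:glue}
There are $c_\delta>0$ and $\epsilon(\delta)$, with $\epsilon(\delta)\to0$ as $\delta\downarrow0$, such that the following hold for $t\ge t_0(\delta)$.
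\begin{enumerate}[label=(\alph*)]
\item With probability at least $1-\epsilon(\delta)$, the endpoints of the interfaces crossing $\Lambda_{2t}\setminus\Lambda_t$ are $\delta t$-separated.
\item Suppose that four interfaces have been explored from $\Lambda_t$ until they hit $\partial\Lambda_{2t}$, and four from outside $\Lambda_{8t}$ until they hit $\partial\Lambda_{4t}$. Suppose that each family has $\delta t$-separated tips and bounds four sectors of alternating colors, and that no other bit of $\Lambda_{8t}\setminus\Lambda_t$ has been examined. With conditional probability at least $c_\delta$, the explored banks of the inner and outer sectors are joined, in cyclic order, by four paths of the corresponding colors.
\end{enumerate}
\end{lemma}
\begin{proof}
An endpoint within $\rho t$ of a corner has probability at most $C\rho^\eta$. Elsewhere, two close endpoints give three alternating half-plane arms from scale $\delta t$ to scale $\rho t$. These have probability at most $C(\delta/\rho)^{1+c}$ in all our models \cite[Lemma~5.1]{Sh}. A union bound over $O(1/\delta)$ locations proves (a), if $\rho\to0$ slowly.

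For (b), assign to each sector its counterclockwise tip. Choose four disjoint corridors of width $c\delta t$ joining matched sectors. At each end, the corridor enters its sector and turns around the assigned tip, across the interface. Replace the examined bits by fresh samples. By RSW, all four corridors are crossed in the required colors with probability at least $c_\delta$. Followed from its middle, each crossing first meets the explored set on a bank of its own color.
\end{proof}

A box $V$ of side $D$ is \emph{interior} if $\Lambda_{3D}(V)\subset Q$. We then put $\beta_V=\Prob(\Piv(\Lambda_{3D}(V)))$. Let $B,B'$ be boxes of side $t\le D$ centered in $V$, and let $u$ be the larger of $t$ and the distance between their centers. Lemma~\ref{lem:annulus}, \eqref{eq:restriction} and independence of disjoint annuli give
\begin{equation}\label{eq:hit}
 \Prob(A\cap B\ne\es)\le\Prob(\Piv(B))\le C\alpha(t,D)\beta_V,\qquad
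 \Prob(A\text{ meets }B\text{ and }B')\le C\alpha(t,u)\alpha(t,D)\beta_V.
\end{equation}

A \emph{code} is a function $\ell$ on patterns with $\ell(\es)=0$ and $\sum_{z\ne\es}2^{-\ell(z)}\le1$. For patterns of $t$-boxes in a box of side $r=3^jt$, the \emph{tree code} $\ell_t$ spends nine bits on every occupied box of side $3t,9t,\dots,r$, to list its occupied children. Sum \eqref{eq:hit} over boxes and pairs, and use \eqref{eq:growth} and Minkowski's inequality. For a box $B\subseteq V$ of side $r$, with $Z=Z_t(A\cap B)$, this gives
\begin{equation}\label{eq:moments}
 \E|Z|^i+\E\,\ell_t(Z)^i\le C\alpha(r,D)\beta_V\bigl(m(r)/m(t)\bigr)^i,\qquad i=1,2.
\end{equation}
The case $t=1$ and the second-moment method show that
\begin{equation}\label{eq:lower}
 \Prob(x\in\cP)\ge c\,\alpha(D)\beta_V\ \text{ for all }x\in V
 \quad\Longrightarrow\quad\Prob(A\cap B\ne\es)\ge c'\alpha(r,D)\beta_V.
\end{equation}
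The \emph{reference square} $Q_D$ is a critical Euclidean square centered at $0$, whose side is a large fixed multiple of $D$. There $\Prob(x\in\cP)\asymp\alpha(D)$ on $V=\Lambda_D$ \cite[Lemma~5.3]{Sh}. Hence $\beta_V\asymp1$ and \eqref{eq:lower} applies.

\section{Boundary estimates for arbitrary quads}\label{sec:boundary}

Attach white strips outside the left and right sides of $Q$, and black strips outside the other two. Call $W\in\cG_t$ \emph{peripheral} if $W^*=\Lambda_{11t}(W)\not\subset Q$. Put $b_W=\beta_W$ if $W$ is interior, and $b_W=\Prob(A\cap W\ne\es)$ otherwise.

\begin{proposition}[Bounded cost per scale]\label{prop:boundary}
There are $\kappa,C>0$ such that, for every quad and every odd $t$,
\[
 \sum_{W\in\cG_t\ \mathrm{peripheral}}b_W^{1-\kappa}\le C.
\]
\end{proposition}
\begin{proof}
A \emph{part} of a peripheral box $W$ is a component of the intersection of the interiors of $W^*$ and $Q$. Each part touches some side $\sigma$. Let $u\in\{11t\cdot2^i:i\ge0\}$ be minimal such that the component of $\Lambda_u(W)\cap Q$ containing the part touches three sides. Choose a side $\sigma'$ adjacent to $\sigma$. If $u>11t$, choose it so that the corresponding component at scale $u/2$ does not touch it. Call $(u,\sigma,\sigma')$ the type of the part.

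Fix a type, and let $U_W$ be the set of bits in the parts of $W$ of that type. We claim that
\begin{equation}\label{eq:type}
 \#\{W:U_W\ne\es\}\le C(u/t)^2,\qquad \sum_W\Prob(\Piv(U_W))\le C(t/u)^\eta.
\end{equation}

Two disjoint closed connected polygonal sets in $Q$ cannot touch the same three sides. Indeed, each would contain a path between the two opposite sides among these, and one of the paths would separate the other set from the third side. The boxes counted in \eqref{eq:type} therefore lie in four sets of diameter $O(u)$. This proves the first bound.

For the second, explore the interface $\gamma$ from the corner shared by the two sides other than $\sigma,\sigma'$, and stop it on $\sigma\cup\sigma'$. This determines $f$. Let $\tau_W$ be the first time at which $\gamma$ touches a part of $W$ of the given type. Then $\Piv(U_W)\subseteq\{\tau_W<\infty\}$.

At time $\tau_W$, continue $\gamma$ to $\sigma$ by an auxiliary arc within the part just reached. This produces a crosscut. The white starting strip and all examined white tiles lie on one side of it, and the black ones lie on the other. Here we use that each random tile meets $Q$ in a connected set. If $\gamma$ later leaves $\Lambda_{33t}(W)$, it crosses $\Lambda_{33t}(W)\setminus\Lambda_{22t}(W)$ on one side of the crosscut. On the white side, its black bank is an arm that uses no bit examined by time $\tau_W$; the black side is symmetric. By RSW, neither arm exists with conditional probability at least $c$. Consequently
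\begin{equation}\label{eq:visits}
 \sum_W\Prob(\tau_W<\infty)\le C\sum_W\Prob\bigl(\gamma\text{ ends in }\Lambda_{33t}(W)\bigr)\le C.
\end{equation}

Now let $u>11t$, and suppose that $\sigma'$ is black; the other case is dual. On $\Piv(U_W)$ a black path joins $\sigma'$ to $U_W$, but no black path avoiding $U_W$ joins $\sigma'$ to the opposite side. Every black tile examined before $\tau_W$ is joined to that opposite side outside $U_W$. So the path from $\sigma'$, stopped at $U_W$, uses no examined bit. By the choice of $\sigma'$, it crosses $\Lambda_{u/2}(W)\setminus W^*$. This has conditional probability at most $C(t/u)^\eta$, and \eqref{eq:type} follows from \eqref{eq:visits}.

By H\"older's inequality, $\sum_W\Prob(\Piv(U_W))^{1-\kappa}\le C(t/u)^{\eta(1-\kappa)-2\kappa}$. For small $\kappa$ this is summable over types. Finally, $b_W$ is at most the sum of $\Prob(\Piv(U_W))$ over types. For interior $W$, this is because $\Lambda_{3t}(W)$ lies in one part. For the other boxes it is a union bound and \eqref{eq:restriction}. Subadditivity of $x^{1-\kappa}$ completes the proof.
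\end{proof}

Fix an odd $s$, and call the boxes of $\cG_s$ \emph{cells}. The \emph{Whitney boxes} are the maximal interior boxes in $\bigcup_{j\ge0}\cG_{3^js}$, together with the cells that are not interior. They partition the bits. All of them are peripheral, because $W^*$ contains the triple of the parent of $W$.

\begin{corollary}[Boundary mass]\label{cor:mass}
For every quad and $D\ge1$, the expected number of points of $A$ within distance $D$ of $\partial Q$ is at most $Cm(D)$. In particular, $I(f)\le Cm(D)$ whenever $Q$ has inradius at most $D$.
\end{corollary}
\begin{proof}
Take $s=1$. These points lie in Whitney boxes of sides $t\le CD$, and $\E|A\cap W|\le Cm(t)b_W$. Apply Proposition~\ref{prop:boundary} and \eqref{eq:growth}.
\end{proof}

To measure errors against the influence itself, we need a converse to \eqref{eq:hit}. It follows from Kesten's iteration \cite{K87}.

\begin{lemma}[From boxes to bits]\label{lem:converse}
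There is $u_0$ such that, if $\Lambda_t(x)\subset Q$ and $u_0\le u\le t$, then
\[
 \Prob(\Piv(\Lambda_u(x)))\le C\,\Prob(x\in\cP)/\alpha(u)+8(u/t)^3\,\Prob(\Piv(\Lambda_t(x))).
\]
\end{lemma}
\begin{proof}
Denote the left side by $q(u)$. Fix a small $\delta$ with $\epsilon(\delta)\le1/8$. For large $u$, with probability at least $c\alpha(u)$, the annulus $\Lambda_{u/4}(x)\setminus\{x\}$ has exactly two crossing clusters, and their four interfaces continue to separated points of $\partial\Lambda_{u/2}(x)$. Indeed, by \eqref{eq:arms} and Lemma~\ref{lem:glue}(a), these requirements remove at most $C(u^{-\eta}+\epsilon(\delta))\alpha(u)$ from the four-arm probability.

Let $2u\le t$. On $\Piv(\Lambda_u(x))$, the interfaces from all four marked points reach $\Lambda_u(x)$. If their tips are separated, Lemma~\ref{lem:glue}(b) makes $x$ pivotal with conditional probability at least $c\alpha(u)$. Otherwise $\Piv(\Lambda_{2u}(x))$ holds and, independently, separation fails in $\Lambda_{2u}(x)\setminus\Lambda_u(x)$. Thus $q(u)\le C\Prob(x\in\cP)/\alpha(u)+q(2u)/8$. Iterate, using $\alpha(u)\le C4^j\alpha(2^ju)$.
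\end{proof}

\section{Local laws and equidistribution}\label{sec:local}

Let $\cF_N$ be the finite set of nonconstant functions that occur as restrictions to $\Lambda_N$ of crossing functions of quads containing $\Lambda_N$. For $F\in\cF_N$ and $r\le N$, let $\mu_F^r(g)$ be the critical probability that $F$ restricts to $g\in\cF_r$. Norms of measures are $\ell^1$ norms, so $\|\mu_F^r\|\le C\alpha(r,N)$.

Let $\varsigma$ be the identity in the triangular model and the reflection $(i,j)\mapsto(-i,j)$ in the bond model, where it exchanges the colors of the deterministic tiles. By duality, the involution $F^\dagger(\omega)=-F(-\varsigma\omega)$ preserves $\cF_N$. Every translation of $\mathbb Z^2$ is a symmetry, after reversing colors if necessary. The following result therefore applies around any center.

\begin{proposition}[Ratio limit]\label{prop:ratio}
For each $r\ge1$ there is a $\dagger$-invariant probability measure $\Pi_r$ on $\cF_r$ such that
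\[
 \bigl\|\mu_F^r-\|\mu_F^r\|\,\Pi_r\bigr\|\le C(r/N)^c\alpha(r,N)\qquad(N\ge r,\ F\in\cF_N).
\]
\end{proposition}
\begin{proof}
Write $(\mu\wedge\nu)(g,g')=\mu(g)\nu(g')-\mu(g')\nu(g)$ and
\[
 \Delta(r,N)=\max_{F,F'\in\cF_N}\|\mu_F^r\wedge\mu_{F'}^r\|/\alpha(r,N)^2\le C.
\]
For $F,F'\in\cF_{N'}$, restriction in two stages gives
\[
 \mu_F^r\wedge\mu_{F'}^r=\tfrac12\sum_{G,G'\in\cF_N}(\mu_F^N\wedge\mu_{F'}^N)(G,G')\;\mu_G^r\wedge\mu_{G'}^r.
\]
Hence $\Delta(r,N')\le\frac12\Delta(r,N)\Delta(N,N')$. We will show that $\Delta(r,N)\le1$ for one fixed value of $N/r$. It follows that $\Delta(r,N)\le C(r/N)^c$ in general.

Divide $\Lambda_N\setminus\Lambda_r$, from the inside, into annuli $X_0,Y_1,X_1,\dots,Y_n,X_n$. Each $X_i$ has ratio $M$ and each $Y_i$ has ratio $8$. Let $x_i$ be the configuration in $X_i$. Let $\mathcal E_i$ be the event that each of $X_{i-1}$, $X_i$ and $X_{i-1}\cup Y_i\cup X_i$ has exactly two crossing clusters, and let $K_i(x_{i-1},x_i)$ be its conditional probability. If the restriction of $F$ is nonconstant, then either $\mathcal E=\bigcap_i\mathcal E_i$ holds or some $X_i$ has at least three crossing clusters. On $\mathcal E$, induction on $i$ shows that the clusters of $X_n$ are joined from the inside exactly when those of $X_0$ are. Thus, up to an error of norm $CnM^{-\eta}\alpha(r,N)$,
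\begin{equation}\label{eq:chain}
 \mu_F^r(g)=\E\Bigl[a_g(x_0)\prod_{i=1}^nK_i(x_{i-1},x_i)\,b_F(x_n)\Bigr].
\end{equation}
Here $a_g$ indicates that the joining of the clusters of $X_0$ has sign function $g$, and $b_F$ indicates that the joining of the clusters of $X_n$ decides $F$.

Take an independent copy $x'$ of $x$, and put
\[
 \mathbf K_i=K_i(x_{i-1},x_i)K_i(x'_{i-1},x'_i),\qquad
 \mathbf S_i=\min\bigl\{\mathbf K_i,\ K_i(x'_{i-1},x_i)K_i(x_{i-1},x'_i)\bigr\}.
\]
The wedge of two measures of the form \eqref{eq:chain} equals
\[
 \E\Bigl[\bigl(a_g(x_0)a_{g'}(x_0')-a_{g'}(x_0)a_g(x_0')\bigr)\prod_i\mathbf K_i\ b_F(x_n)b_{F'}(x_n')\Bigr].
\]
It is unchanged when every $\mathbf K_i$ is replaced by $\mathbf K_i-\mathbf S_i$. Indeed, any term of the expansion that contains $\mathbf S_i$ changes sign when $x_j$ and $x'_j$ are exchanged for all $j<i$. Its norm is therefore at most $2\E\prod_i(\mathbf K_i-\mathbf S_i)$.

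Write $Y_i=\Lambda_{8t}\setminus\Lambda_t$. Call $i$ \emph{good} for $x$ if the four interfaces of $x_{i-1}$ continue to $\delta t$-separated points of $\partial\Lambda_{2t}$ with conditional probability at least $\delta$, and the same is true of $x_i$ and $\partial\Lambda_{4t}$. On $\mathcal E$ the interfaces do continue. Splitting according to whether their tips are separated, and using \eqref{eq:arms} in the other annuli, gives
\[
 \Prob(\mathcal E,\ i\text{ is not good})\le C(\delta+\epsilon(\delta))\alpha(r,N).
\]
If $i$ is good for both copies, Lemma~\ref{lem:glue}(b) gives $\mathbf S_i\ge\theta:=c_\delta^2\delta^4$, and so $\mathbf K_i-\mathbf S_i\le(1-\theta)\mathbf K_i$. Apply Markov's inequality to the number of remaining indices, under the weight $\prod_i\mathbf K_i$. We obtain
\[
 \Delta(r,N)\le C\bigl[\delta+\epsilon(\delta)+(1-\theta)^{n/2}+nM^{-\eta}\bigr].
\]
Choosing $\delta$, then $n$, then $M$ makes this at most one.

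Let $\nu_N$ be the law on $\cF_r$ of the restriction from the reference square $Q_N$. By \eqref{eq:hit}, $\|\nu_N\|\ge c\alpha(r,N)$. The measures $\nu_N$, $\nu_{2N}$ and $\nu_N^\dagger$ are combinations of the $\mu_F^r$, $F\in\cF_N$, with nonnegative weights of sum at most one. For nonnegative measures, $\bigl\|\|\nu\|\mu-\|\mu\|\nu\bigr\|\le\|\mu\wedge\nu\|$. Hence $\nu_N/\|\nu_N\|$ converges at rate $C(r/N)^c$ to a $\dagger$-invariant limit $\Pi_r$, and the same inequality proves the proposition.
\end{proof}

Sample $g$ from $\Pi_r$ and then sample $A_g$. Let $\lambda_r=\lambda_r^A$ be the resulting law of $A_g$, conditioned to be nonempty. It is $\varsigma$-invariant. It is also the limit, as $N\to\infty$, of the law of $A\cap\Lambda_r$ in $Q_N$ conditioned to be nonempty. Call a function $\phi$ on subsets of $\Lambda_r$ a \emph{test} if
\[
 |\phi|\le1,\qquad\phi(\es)=0,\qquad\phi\circ\varsigma=\phi,\qquad\lambda_r(\phi)=0.
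\]
We call the boxes of $\cG_r$ \emph{windows}, and identify them with $\Lambda_r$ by translation.

\begin{proposition}[Equidistribution]\label{prop:equi}
Let $V\in\cG_D$ be interior, with $D/r$ a power of three. In the near-critical regime assume $r\le D^{\eta/10}$. For each window $B\subseteq V$, with $p_B=\Prob(A\cap B\ne\es)$, and for each test $\phi$,
\begin{align}
 \sum_{U\ne\es}\bigl|\Prob(A\cap B=U)-p_B\lambda_r(U)\bigr|&\le C(r/D)^c\alpha(r,D)\beta_V,\label{eq:onewindow}\\
 \E\Bigl|\sum_{B\subseteq V}\phi(A\cap B)\Bigr|&\le C(r/D)^c\beta_V\,m(D)/m(r).\label{eq:lln}
\end{align}
\end{proposition}
\begin{proof}
We may assume that $L=(D/r)^{\eta/10}$ is large. Put $N=Lr$. For $F\in\cF_N$, Proposition~\ref{prop:ratio} and \eqref{eq:restriction} show that the nonempty part of the law of $A_F\cap\Lambda_r$ is within $CL^{-c}\alpha(r,N)$ of a multiple of $\lambda_r$. In the pivotal case they also give
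\begin{equation}\label{eq:marked}
 \bigl|\E[\phi(\cP_F\cap\Lambda_r);F=v]\bigr|\le CL^{-c}\alpha(r,N),\qquad v=\pm1.
\end{equation}
Indeed, under $\Pi_r$ these two expectations are equal by $\dagger$-invariance, and their sum is zero.

Both statements persist in the near-critical regime. By \eqref{eq:kesten}, the two product measures on $\Lambda_N$ differ by $O(N^2D^{-\eta})$. The two Fourier vectors of $F$ are related by a tensor product of $O(N^2)$ matrices $\mathrm{Id}+O(D^{-\eta})$, so the spectral laws differ by the same order. Finally, $N^2D^{-\eta}\le N^{-3}\le CL^{-1}\alpha(r,N)$.

Restricting $f$ to $\Lambda_N(B)$ now proves \eqref{eq:onewindow}. For \eqref{eq:lln}, let $B,B'$ be windows at distance $u\ge10LN$, and let $G$ be the restriction of $f$ to $\Lambda_N(B)\cup B'$. Given $G$, consider
\[
 e(G)=\E[\phi(A_G\cap B)\phi(A_G\cap B')].
\]
Always $|e(G)|\le C\alpha(r,N)$. Moreover, $e(G)=0$ unless $G$ depends on both boxes, which has probability at most $C\alpha(N,u)\alpha(r,D)\beta_V$. Requiring a third crossing cluster in $\Lambda_{LN}(B)\setminus\Lambda_N(B)$ gains a factor $CL^{-\eta}$.

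If that annulus has exactly two crossing clusters, Lemma~\ref{lem:annulus} gives $G=G_0+FG_1$. Here $F\in\cF_N$, the functions $G_0,G_1$ depend only on $B'$, and $G_1\in\{0,1\}$. In the spectral case,
\[
 e(G)=\E\phi(\cS_F\cap B)\sum_{U}\phi(U)\widehat G_1(U)^2.
\]
In the pivotal case,
\[
 e(G)=\sum_{v=\pm1}\E[\phi(\cP_F\cap B);F=v]\;\E[G_1\phi(\cP_{G_0+vG_1})].
\]
Either way $|e(G)|\le CL^{-c}\alpha(r,N)$. Altogether,
\[
 \bigl|\E[\phi(A\cap B)\phi(A\cap B')]\bigr|\le CL^{-c}\alpha(r,u)\alpha(r,D)\beta_V.
\]
Put $k=m(D)/m(r)\ge cL^{10}$. Each window has $O(L^4)$ windows at distance less than $10LN$. The sum in \eqref{eq:lln} thus has second moment at most $C\beta_V(L^{-c}k^2+L^4k)$. It vanishes unless $A$ meets $V$, an event of probability at most $\beta_V$. Cauchy--Schwarz finishes the proof.
\end{proof}

\section{Information across a collar}\label{sec:collar}

Fix an odd $s$ and write $Z_B=Z_s(A\cap B)$. Let $V\in\cG_D$ be interior, and let $B\subseteq V$ be a window of side $r=Ks\le D/9$, where $K$ is a power of three. Put
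\[
 a=\alpha(r,D)\beta_V,\qquad k=m(r)/m(s)\ge cK^\eta.
\]
By \eqref{eq:hit} and \eqref{eq:moments}, $p_B\le Ca$ and $\E\,\ell_s(Z_B)^2\le Cak^2$.

\begin{proposition}[The exterior carries little information]\label{prop:collar}
We have
\[
 H(Z_B\mid A\setminus B)\ge p_B\,H(Z_B\mid Z_B\ne\es)-CK^{-c}ka.
\]
\end{proposition}

Let $p(z,T)=\Prob(Z_B=z,\,A\setminus B=T)$, regarded as a measure on pairs with $z\ne\es$. Its mass is $p_B$. We write $p(z)$ and $p(T)$ for its marginals, and likewise for other such measures.

\begin{lemma}[Low-rank approximation]\label{lem:rank}
If $J$ and $r/J$ exceed a fixed constant, there are nonnegative measures $p^*(z,T)$ and $\sigma(z)$ with
\[
 \|p-p^*\|\le CJ^{-\eta/2}a,\qquad p^*(z,T)\le\sigma(z)p^*(T),\qquad\|\sigma\|\le2^{CJ^2}.
\]
\end{lemma}
\begin{proof}
Let $w=r/J$ and $\Gamma=B\setminus\Lambda_{r-2w}(B)$. Let $\zeta$ be an independent configuration on $\Gamma$, and let $f^\zeta$ be $f$ with the bits of $\Gamma$ set to $\zeta$. Define $p^\zeta$ from $f^\zeta$ as $p$ is defined from $f$. Cover the midline of $\Gamma$ by $O(J)$ boxes of side $w/10$. By RSW and the BK inequality, each meets $O(1)$ crossing clusters in expectation. So the number $n(\zeta)$ of crossing clusters of $\Gamma$ has mean at most $CJ$.

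We claim that $\E\|p-p^\zeta\|\le CJ^{-\eta/2}a$. By \eqref{eq:hit} and the upper bound in \eqref{eq:growth},
\begin{equation}\label{eq:collarhit}
 \Prob(A\cap\Gamma\ne\es)\le CJ\alpha(w,D)\beta_V\le CJ^{-\eta}a.
\end{equation}
In the spectral case, $\E\|f-f^\zeta\|_2^2=2\Prob(\cS\cap\Gamma\ne\es)$. Cauchy--Schwarz over the supports meeting $B$ gives
\[
 \|p-p^\zeta\|\le\|f-f^\zeta\|_2\bigl(2\sqrt{p_B}+\|f-f^\zeta\|_2\bigr),
\]
which proves the claim.

In the pivotal case, both measures are carried by $\Piv(B)$. By \eqref{eq:collarhit}, it suffices to bound the probability that $\Piv(B)$ holds and resampling $\Gamma$ changes $\cP_f$. Resample $\Gamma$ in $O(J)$ steps, each involving a set $\Gamma'$ of diameter at most $w$. Suppose that one step changes the pivotality of a bit $x$. Fix $y\in\Gamma'$, and let $u$ be $\|x-y\|_\infty$ truncated to $[10w,r]$. If $u>10w$, then $f$ depends on $\Gamma'$ for some value of $x$, so $\Lambda_u(y)\setminus\Lambda_{3w}(y)$ has four arms. In all cases $\Piv(\Lambda_{3u}(y))$ holds, since this box contains either $\Gamma'\cup\{x\}$ or $B$. Summing over dyadic ranges of $u$ and over the steps gives the bound $CJ(\log J)\alpha(w,D)\beta_V\le CJ^{-\eta/2}a$, as claimed.

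By Markov's inequality we can fix $\zeta$ with $n(\zeta)\le CJ$ and $\|p-p^\zeta\|\le CJ^{-\eta/2}a$. Put $p^*=p^\zeta$. By Lemma~\ref{lem:annulus}, $f^\zeta$ is a function of a pair $(\pi,\pi')$ that takes at most $2^{CJ^2}$ values. It is enough to construct $\sigma$ on nonempty sets $U\subseteq B$, and then to sum over the sets with a given pattern.

In the spectral case, all the vectors $v_T=(\widehat{f^\zeta}(U\cup T))_{U\ne\es}$ lie in the span of the corresponding Fourier vectors of the indicators of the values of $\pi$. Let $P$ be the orthogonal projection onto this span, and let $\sigma(U)=\|Pe_U\|_2^2$, where $e_U$ is a coordinate vector. Then $v_T(U)^2\le\sigma(U)\|v_T\|_2^2$, and $\|\sigma\|$ is the rank of $P$.

In the pivotal case, the inner pivotal set is determined by $\pi'$ and the inner bits, and the outer one by $\pi$ and the outer bits. They are therefore conditionally independent given $(\pi,\pi')$. Take for $\sigma$ the sum, over the values of $(\pi,\pi')$, of the conditional laws of the inner set given that it is nonempty.
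\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:collar}]
We may assume that $K$ is large. Apply Lemma~\ref{lem:rank} with $J=K^{\eta/4}$. Conditioning further on whether $Z_B$ is empty gives
\[
 p_BH(Z_B\mid Z_B\ne\es)-H(Z_B\mid A\setminus B)\le\sum_{z,T}p(z,T)\log\frac{p(z,T)\,p_B}{p(z)p(T)}.
\]
Let $E=\{p(z,T)>4\sigma(z)p(T)\}$. On $E$, either $p(z,T)>2p^*(z,T)$ or $p^*(T)>2p(T)$. Thus $p(E)\le3\|p-p^*\|$. By Jensen's inequality, the terms outside $E$ contribute at most
\[
 \sum_zp(z)\log\Bigl(1+\frac{4\sigma(z)p_B}{p(z)}\Bigr)\le p_B\log(1+4\|\sigma\|)\le CJ^2a.
\]
On $E$ the logarithm is at most $\log(p_B/p(z))\le\ell_s(z)+\log(1+2^{-\ell_s(z)}p_B/p(z))$. By Cauchy--Schwarz and Jensen, these terms contribute at most
\[
 \bigl(p(E)\,\E\,\ell_s(Z_B)^2\bigr)^{1/2}+p_B\le CJ^{-\eta/4}ka+Ca.
\]
Since $J^2\le CK^{-\eta/2}k$, the proposition follows.
\end{proof}

\section{The entropy rate}\label{sec:rate}

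In this section $s$ is any odd integer at criticality, and $s=1$ in the near-critical regime.

\begin{proposition}[An almost optimal code in one box]\label{prop:block}
There are a number $h=h_A(s)\in[c,C]$ and codes $\cL_D$, for $D=3^is$, defined from the critical model alone, with the following property. For every quad and every interior $V\in\cG_D$, both
\begin{equation}\label{eq:block}
 \E\bigl|\cL_D(Z_V)-h|Z_V|\bigr|\qquad\text{and}\qquad\E\cL_D(Z_V)-H(Z_V\mid A\setminus V)
\end{equation}
are at most $C(s/D)^c\beta_V\,m(D)/m(s)$.
\end{proposition}
\begin{proof}
Let $K$ be a power of three with $K^{C_0}\le D/s$, and put $r=Ks$. For $C_0$ large enough, Proposition~\ref{prop:equi} applies with $(r/D)^c\le K^{-4}$. Let $\lambda$ be the law of the cell pattern under $\lambda_r$. Define a code and a constant by
\[
 \psi(z)=-\log\bigl(\tfrac12\lambda(z)+2^{-K^2-1}\bigr)\quad(z\ne\es),\qquad h_K=\lambda(\psi)/\lambda(|z|).
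\]
Both are at most $K^2+1$. So $\psi(z)-h_K|z|$ is a test multiplied by $O(K^4)$. Consider the code
\[
 \cL(Z_V)=\ell_r(Z_r(A\cap V))+\sum_{B\subseteq V}\psi(Z_B).
\]
Put $\mathcal N=\beta_Vm(D)/m(r)=(D/r)^2a$. The first term has mean at most $C\mathcal N$ by \eqref{eq:moments}. With \eqref{eq:lln}, this gives $\E|\cL(Z_V)-h_K|Z_V||\le C\mathcal N$.

Next, the patterns with $p(z)>2p_B\lambda(z)$ have total mass at most $CK^{-4}a$, by \eqref{eq:onewindow}. Therefore
\[
 \E\psi(Z_B)-p_BH(Z_B\mid Z_B\ne\es)=\sum_zp(z)\log\frac{2^{\psi(z)}p(z)}{p_B}\le2p_B+C(K^2+1)K^{-4}a\le Ca.
\]
The chain rule gives $\sum_BH(Z_B\mid A\setminus B)\le H(Z_V\mid A\setminus V)$. By Proposition~\ref{prop:collar}, both quantities in \eqref{eq:block}, formed with $\cL$ and $h_K$, are at most
\[
 CK^{-c}k\mathcal N=CK^{-c}\beta_V\,m(D)/m(s).
\]

Apply this in the reference square $Q_D$, with $V=\Lambda_D$. There $\E|Z_V|\asymp m(D)/m(s)$, and
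\[
 H(Z_V\mid A\setminus V)\le H(Z_V)\le1+\E\cL(Z_V).
\]
Hence $H(Z_V)/\E|Z_V|=h_K+O(K^{-c})$ whenever $D/s\ge K^{C_0}$. It follows that this ratio has a limit $h$ as $D\to\infty$, and that $|h_K-h|\le CK^{-c}$. Taking the largest permitted $K$ defines $\cL_D$ and proves the bound on \eqref{eq:block}.

The tree code gives $h\le C$. For the lower bound we use \cite[Lemma~6.2]{Sh}. It states that $A$ meets each of $n$ disjoint blocks with probability at most $(1-q)^n$, provided that each block is made irrelevant by an event of probability at least $q$, and that these events depend on disjoint sets of bits outside all the blocks. For a cell $B$, use the absence of a crossing cluster in $\Lambda_{5s}(B)\setminus B$. Every pattern $z$ has at least $|z|/25$ cells whose enlargements are disjoint. Thus $\Prob(Z_V=z)\le2^{-c|z|}$, and $h\ge c$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:scales}]
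Write $Z=Z_s(A)$ and $M=1+\E|Z|$. Divide each interior Whitney box of side $t_j=3^js$ into \emph{blocks} of side $D_j=3^{\lfloor j/2\rfloor}s$. Blocks are interior. Summing over the blocks of generation $j$, set
\[
 M_j=\sum_V\beta_V\,m(D_j)/m(s).
\]
We claim that
\begin{equation}\label{eq:Mj}
 M_j\le C\min\{3^j,M\}.
\end{equation}
For a block $V\subseteq W$ we have $\beta_V\le C\alpha(D_j,t_j)b_W$. Proposition~\ref{prop:boundary} gives $M_j\le Cm(t_j)/m(s)\le C3^j$. For the second bound we may therefore assume that $j$ is large. If $x\in V$, then
\[
 \Lambda_{3D_j}(V)\subseteq\Lambda_{4D_j}(x)\subseteq\Lambda_{2t_j}(x)\subseteq\Lambda_{3t_j}(W).
\]
Lemma~\ref{lem:converse} yields $\beta_V\le C\Prob(x\in\cP)/\alpha(D_j)+C_1(D_j/t_j)^3b_W$. The blocks with $\beta_V\le2C_1(D_j/t_j)^3b_W$ contribute at most $C(D_j/t_j)(D_j/s)\sum_Wb_W\le C$ to $M_j$. Every other block satisfies the hypothesis of \eqref{eq:lower}, and so contributes at most $C\E|Z_V|$. This proves \eqref{eq:Mj}. In particular, for $0<c\le1$,
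\begin{equation}\label{eq:sumj}
 \sum_j3^{-cj}M_j\le C_c\,M^{1-c/2}.
\end{equation}

Encode $Z$ in three stages. First record whether each Whitney box $W$ is occupied, at cost $-\log p_W$ or $-\log(1-p_W)$, where $p_W=\Prob(A\cap W\ne\es)\le b_W$. Next record the occupied blocks by tree codes. Finally use $\cL_{D_j}$ in each block. The total length $\cL$ satisfies $\sum_z2^{-\cL(z)}\le1$, with the empty pattern included.

The expected number of occupied blocks of generation $j$ is at most $\sum_V\beta_V\le C3^{-\eta j/2}M_j$. The second stage thus has mean cost at most $C\sum_jj3^{-\eta j/2}M_j$. In the first stage, $W$ has mean cost at most $Cp_W^{1-\kappa/2}$. By Cauchy--Schwarz and Proposition~\ref{prop:boundary}, generation $j$ costs at most
\[
 C\Bigl(\sum_Wp_W\Bigr)^{1/2}\Bigl(\sum_Wp_W^{1-\kappa}\Bigr)^{1/2}\le C3^{-\eta j/4}M^{1/2}.
\]
The cells that are not interior contribute $O(1)$ to both $\E\cL$ and $\E|Z|$. Also $\sum_VH(Z_V\mid A\setminus V)\le H(Z)$. Proposition~\ref{prop:block} and \eqref{eq:sumj} now give
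\[
 \E\bigl|\cL(Z)-h|Z|\bigr|\le CM^{1-c},\qquad\E\cL(Z)-H(Z)\le CM^{1-c}.
\]
Since $\E(\imath(Z)-\cL(Z))_+\le\E2^{\imath(Z)-\cL(Z)}\le1$, we have
\[
 \E|\imath(Z)-\cL(Z)|\le\E\cL(Z)-H(Z)+2.
\]
This proves Theorem~\ref{thm:scales}.

For Theorem~\ref{thm:main} take $s=1$. At criticality $\E|A|=I(f)$. In the near-critical regime, \eqref{eq:kesten} and Corollary~\ref{cor:mass} give $0\le I(f)-\E|A|\le Cm(L_*)^{-2}I(f)\le C$.
\end{proof}

\section{Parity and singularity}\label{sec:singular}

We work at criticality. Let $K$ be a large power of three, and put $u=Ks$ and $r=K^2s$. The cells $B_1=\Lambda_s$ and $B_2=\Lambda_s((0,u))$ are preserved by $\varsigma$. Define
\[
 a_1=\lambda_u(Z_s=\{B_1\}),\qquad a_2=\lambda_r(Z_s=\{B_1\}),\qquad a_3=\lambda_r(Z_s=\{B_1,B_2\}).
\]
We estimate these in $Q_N$ with $N\to\infty$. There a window of side $t$ is occupied with probability comparable to $\alpha(t,N)$. The constants in the next two lemmas do not depend on $K$ or $s$.

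\begin{lemma}[Two spectral clusters cancel]\label{lem:parity}
For the spectral sample, $a_1a_2\ge c\,\alpha(s,u)^2\alpha(s,r)^2$ and $a_3\le CK^{-c}a_1a_2$.
\end{lemma}
\begin{proof}
Let $\mathcal H$ be generated by the bits outside $\Lambda_r\setminus B_1$. Let $X=|\cS\cap\Lambda_{s/2}|$ if $\cS$ avoids $\Lambda_r\setminus B_1$, and $X=0$ otherwise. Write $\partial_x$ for the discrete derivative, so that $\partial_xf$ is the indicator of $x\in\cP$. With sums over $\Lambda_{s/2}$, Parseval gives
\[
 \E X=\sum_x\|\E[\partial_xf\mid\mathcal H]\|_2^2,\qquad
 \E X^2=\E X+\sum_{x\ne y}\|\E[\partial_x\partial_yf\mid\mathcal H]\|_2^2.
\]
The variable $\E[\partial_xf\mid\mathcal H]$ has mean comparable to $\alpha(N)$. It is nonzero with probability at most $C\alpha(s)\alpha(r,N)$. Hence $\E X\ge cs^2\alpha(s,r)\alpha(N)$. All the conditional expectations above are bounded by $C\alpha(s,r)$, and $\E|\partial_x\partial_yf|\le C\alpha(|x-y|)\alpha(N)$. Hence $\E X^2\le Cs^2m(s)\alpha(s,r)\alpha(N)$. The second-moment method gives $\Prob(X>0)\ge c\alpha(s,r)^2\alpha(r,N)$. So $a_2\ge c\alpha(s,r)^2$, and in the same way $a_1\ge c\alpha(s,u)^2$.

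Let $D_i$ subtract the average over $B_i$, and put $\Psi_F=D_1D_2\E[F\mid\omega_{B_1\cup B_2}]$. By \eqref{eq:restriction},
\[
 a_3\le C\max_{F\in\cF_r}\|\Psi_F\|_\infty^2.
\]
Let $\Theta_i$ be the substitution $\omega\mapsto-\varsigma\omega$ on $B_i$. We show that $\Psi_F$ is almost odd and almost even under $\Theta_1\Theta_2$.

We have $\Psi_F=\sum_{G}\mu_F^{4u}(G)\Psi_G$, summed over $\cF_{4u}$. Now $D_iG=0$ unless $\Lambda_u(B_i)\setminus B_i$ has four arms, so $\|\Psi_G\|_\infty\le C\alpha(s,u)^2$. Also $\Psi_{G^\dagger}=-\Theta_1\Theta_2\Psi_G$. Proposition~\ref{prop:ratio} therefore gives
\begin{equation}\label{eq:odd}
 \|(1+\Theta_1\Theta_2)\Psi_F\|_\infty\le CK^{-c}\alpha(s,u)^2\alpha(u,r).
\end{equation}

Next freeze all the bits of $G$ outside $\Lambda_u(B_1)$, obtaining a constant or some $G'\in\cF_u$. The average of $(1+\Theta_1)D_1G'$ over $\Lambda_u(B_1)\setminus B_1$ is $\sum_g\mu_{G'}^s(g)D_1(g-g^\dagger)$. By Proposition~\ref{prop:ratio} it is $O(K^{-c}\alpha(s,u))$. Applying $D_2$ and averaging around $B_2$ supplies another factor $C\alpha(s,u)$. The two cells play the same role, so $\|(1+\Theta_i)\Psi_G\|_\infty\le CK^{-c}\alpha(s,u)^2$ for $i=1,2$. Since
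\[
 1-\Theta_1\Theta_2=(1+\Theta_1)-\Theta_1(1+\Theta_2),
\]
the bound \eqref{eq:odd} also holds for $(1-\Theta_1\Theta_2)\Psi_F$. Adding the two bounds gives $\|\Psi_F\|_\infty\le CK^{-c}\alpha(s,u)\alpha(s,r)$.
\end{proof}

For the pivotal set we use arm separation for a general color sequence \cite[Theorem~11 and Proposition~12]{Nolin}. Prescribing separated, fenced landing intervals changes an arm probability by a bounded factor, and the arms can then be extended and joined through disjoint corridors of fixed shape at bounded cost. The same proof applies on the square lattice; see \cite{RS}.

\begin{lemma}[Two pivotal clusters do not cancel]\label{lem:pivpair}
For the pivotal set, $a_3\ge c\,a_1a_2$ when $K$ and $s$ are large.
\end{lemma}
\begin{proof}
Suppose that an annulus surrounds a pivotal $x$ and contains no pivotal. Then it has six bit-disjoint arms with colors WWBWWB or the opposite colors \cite[Remark~4.6]{GPS}. To see this when $f=1$, cut the outer box into two sectors along black arms from $x$. Every white crossing of $Q$ traverses the annulus in both sectors. No single bit blocks either sector, so Menger's theorem gives two white arms in each.

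Let $\sigma_1$ and $\sigma_2$ be the probabilities of this six-arm event in $\Lambda_{u/2}\setminus\Lambda_{2s}$ and $\Lambda_{r/2}\setminus\Lambda_{8u}$. The two color versions are equally likely. We have shown that $a_1\le C\sigma_1$ and $a_2\le C\sigma_1\sigma_2$.

If $\cP\cap\Lambda_r\subseteq B_1\cup B_2$, let $X$ count the pairs of pivotals $x_i\in\Lambda_{s/4}(B_i)$, $i=1,2$. Otherwise let $X=0$. Put $\Xi=\sigma_1^2\sigma_2\alpha(r,N)$. Two pairs counted by $X$ force the three six-arm events, four arms outside $\Lambda_r$, and the usual two-point four-arm events inside each cell. Hence $\E X^2\le Cm(s)^4\Xi$.

For a lower bound, fix $x_1,x_2$. Require four arms in each $\Lambda_{s/4}(x_i)\setminus\{x_i\}$, and four arms from $\Lambda_{2r}$ to the respective sides of $Q_N$. Require the arms WWBWWB in each $\Lambda_{u/2}(B_i)\setminus\Lambda_{2s}(B_i)$ and in $\Lambda_{r/2}\setminus\Lambda_{8u}$. The regions between these annuli have fixed shapes. Join the black arms so that each $x_i$ is connected to the top and the bottom. Join the white arms into a left--right route through $x_1$ and $x_2$ that is doubled throughout $\Lambda_r\setminus(B_1\cup B_2)$, its two strands merging inside the cells and in $\Lambda_{2r}\setminus\Lambda_r$. If $x_1,x_2$ are white, both are pivotal, and no bit of $\Lambda_r\setminus(B_1\cup B_2)$ is pivotal. By arm separation this event has probability at least $c\alpha(s)^2\Xi$. Thus $\E X\ge cm(s)^2\Xi$ and $\Prob(X>0)\ge c\,\Xi$. So $a_3\ge c\sigma_1^2\sigma_2$.
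\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
Fix $K$ large. By Lemmas~\ref{lem:parity} and~\ref{lem:pivpair}, there is $c_0>0$ such that $a_3-c_0a_1a_2$ is nonnegative for $\cP$ and at most $-cK^{-12}$ for $\cS$. Hence there is $\theta>0$ such that, for every large odd $s$, some index $i$ satisfies $|a_i^{\cS}-a_i^{\cP}|\ge\theta$. Let $t\in\{u,r\}$ be the corresponding window side.

Fix $\epsilon>0$. By \cite[Theorem~1.1 and Section~1.3]{GPS}, there is $\tau>0$ with $\Prob(|\cS_R|\ge2\tau m(R))\ge1-\epsilon$ for large $R$. Let $\Omega$ be the union of the interior boxes of $\cG_D$. By Corollary~\ref{cor:mass}, there is $\delta_1>0$ such that $\E|\cS_R\setminus\Omega|\le\epsilon\tau m(R)$ whenever $D\le\delta_1R$.

Let $n$ be a large power of three, and put $\delta=\delta_1/(nK^2)$. Since $Z_s$ determines $Z_{3s}$, it suffices to treat $\delta R/3<s\le\delta R$. Take $D=nK^2s$. Let $Y$ count the occupied windows of side $t$ in $\Omega$, and let $Y'$ count those showing the pattern that defines $a_i$. By \eqref{eq:lln} and \eqref{eq:moments},
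\[
 \E|Y'-a_i^AY|\le C'n^{-c}\frac{m(R)}{m(t)},\qquad
 \E\sum_{B\subseteq\Omega}|\cS_R\cap B|^2\le C'm(R)m(t),
\]
where $C'$ depends on $\delta_1$ but not on $n$. Moreover $|\cS_R\cap\Omega|^2\le Y\sum_B|\cS_R\cap B|^2$. With $\tau'=\epsilon\tau^2/C'$, the spectral sample therefore satisfies $Y\ge\tau'm(R)/m(t)$ with probability at least $1-3\epsilon$. For large $n$, the event
\[
 \bigl\{Y\ge\tau'm(R)/m(t),\ \ |Y'-a_i^{\cS}Y|<\theta Y/2\bigr\}
\]
has probability at least $1-4\epsilon$ for $\cS_R$, and at most $\epsilon$ for $\cP_R$. This proves the first assertion.

For the second, let $s/R\to\delta$. Along a subsequence, the rescaled cells of $\Omega$ converge to finitely many parallelograms in the open square. By \eqref{eq:hit} and \eqref{eq:growth}, either set comes within $\rho R$ of the boundary of one of these cells with probability $O_\delta(\rho^\eta)$. Both limit sets thus avoid the boundaries almost surely, and the occupancy patterns converge in law. The limit laws are at total variation distance at least $1-5\epsilon$, for every $\epsilon>0$.
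\end{proof}

\section{Scope and open questions}\label{sec:scope}

The rates $h_{\cS}$ and $h_{\cP}$ are defined by limits, and we have not evaluated them. The inequality $H(\cP)\ge I(f)-1$ of \cite[Theorem~3.1]{Sh} gives $h_{\cP}\ge1$. We do not know whether $h_{\cS}\ne h_{\cP}$; singularity of the laws does not decide this. We have not optimized the exponent $c$.

Theorem~\ref{thm:main} gives the entropy--influence inequality, with one constant, for all critical quads with $I(f)\ge1$. It does not give the multiplicative inequality as $I(f)\to0$, and it says nothing about general Boolean functions. In the near-critical regime, the exact rate is proved only for the full sets, so the comparison in \cite[Theorem~1.2]{Sh} remains the available result at coarser resolutions. Domains whose boundary cuts a random tile into several pieces are outside our definition of a quad.

\end{document}
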